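\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\ok}{{\mathcal O_K}}
\newcommand{\oc}{{\mathcal O_C}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
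\newcommand{\Q}{\mathbb Q}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Kc}{K^{\mathrm{cyc}}}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\barO}{\overline{\mathcal O}_{\Prism}}
\newcommand{\ainf}{\mathbf A_{\mathrm{inf}}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Hodge--Tate prismatic crystals over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any field that is complete for a height one valuation of mixed characteristic. The valuation may be non-discrete and the residue field may be imperfect. We prove that rational Hodge--Tate crystals on the absolute prismatic site of $\ok$ are equivalent to nearly Hodge--Tate $C$-representations of $G_K$. We also determine exactly which $\oc$-representations come from integral crystals. When the residue field is perfect, they are the nearly Hodge--Tate ones that are trivial modulo $(\zeta_p-1)\fm_K$. The proofs use approximate Kummer towers in place of the Breuil--Kisin prism.
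\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper classifies Hodge--Tate prismatic crystals, rational and integral, on the ring of integers of an arbitrary complete $p$-adic valued field. The results are stated in \S\ref{s11}, and the method is explained in \S\ref{s12}.

\subsection{Hodge--Tate crystals and Galois representations}\label{s11}

For a discretely valued field with perfect residue field, Gao \cite[Thm.~1.1.5]{Gao22} proved that rational Hodge--Tate crystals are equivalent to nearly Hodge--Tate representations. He asked whether there is an integral version \cite[Rem.~1.1.7(3)]{Gao22}. We remove both hypotheses on the field, and we answer the integral question in the same generality.

\begin{notation}\label{nota}
\begin{enumerate}
\item Let $K$ be a field that is complete for a real valuation $v$ with $v(p)=1$. Write $\ok$, $\fm_K$ and $k$ for its ring of integers, maximal ideal and residue field. Let $C$ be the completion of $\Kbar$, let $G_K=\Gal(\Kbar/K)$, and let $\chi$ be the cyclotomic character. For $R=\oc$ or $C$, let $\Rep_{G_K}(R)$ be the category of finite free $R$-modules with a continuous semi-linear action. A basis $\underline e$ gives a cocycle $U$, defined by $g(\underline e)=\underline e\,U_g$.

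\item An \emph{integral}, resp.\ \emph{rational}, \emph{Hodge--Tate crystal} is a crystal of finite projective modules over $\barO$, resp.\ $\barO[1/p]$, on the absolute prismatic site $(\ok)_\Prism$ of \cite{BS22}. Its value on the Fontaine prism $(\ainf,\ker\theta)$ is an object of $\Rep_{G_K}(\oc)$, resp.\ $\Rep_{G_K}(C)$.

\item Fix compatible primitive roots of unity $\zeta^\flat=(\zeta_{p^m})_m$. A nonzero $x\in\ok$ is always taken together with a system of roots $x^\flat=(x^{1/p^m})_m$. Define $c_x\colon G_K\to\Z_p$ by $g(x^\flat)=(\zeta^\flat)^{c_x(g)}x^\flat$. Put
\[
\xi=[p^\flat]-p,\qquad z=\theta\big(([\zeta^\flat]-1)/\xi\big),\qquad r=\tfrac1{p-1}.
\]
Then $z$ is a unit multiple of $\zeta_p-1$, so $v(z)=r$.

\item Let $\cE_K=T_p(\Omega_{\cO_\Kbar/\ok})$ be the Faltings module. Each $[x^\flat]-x$ has a class $e_x\in\cE_K$, cf.\ Construction \ref{consA}. Let $\cN_K=\cE_K\cdot\xi^{-1}$ be the twist of $\cE_K$ by the inverse of $\ker\theta/(\ker\theta)^2$, and put
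\[
\ell=e_p\,\xi^{-1}\in\cN_K,\qquad \omega_x=(xz)^{-1}e_x\,\xi^{-1}\in\cN_K[1/p].
\]
The space $\cN_K[1/p]$ does not change under finite extensions of $K$. It may be infinite dimensional, and $\ell$ may be zero.
\end{enumerate}
\end{notation}

We will show that every $W\in\Rep_{G_K}(C)$ has a basis in which an open subgroup $G_L$ acts by
\begin{equation}\label{eqexp}
U_g=\exp\Big(\sum_i c_{x_i}(g)\,\Theta_i\Big)\exp\big(\Theta\log\chi(g)\big),\qquad x_i\in\cO_L;
\end{equation}
see Def.~\ref{defexp} for the precise conditions. The \emph{Sen operator}
\begin{equation}\label{eqsen}
\Phi_W=\sum_i\Theta_i\otimes\omega_{x_i}+\Theta\otimes\ell\ \in\ \End_C(W)\otimes_C\cN_K[1/p]
\end{equation}
does not depend on this presentation (Cor.~\ref{corsen}). It is triangular in a suitable basis. Its diagonal entries, which lie in $\cN_K[1/p]$, are the \emph{Sen weights} of $W$.

\begin{defn}\label{defnht}
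We call $W$ \emph{nearly Hodge--Tate} if its Sen weights lie in
\[
\Z\cdot\ell+\fm_C\cdot\cN_K .
\]
These objects form the full subcategory $\Rep^{\mathrm{nHT}}_{G_K}(C)$.
\end{defn}

Suppose that $K$ is discretely valued and $k$ is perfect, and let $\pi$ be a uniformizer with Eisenstein polynomial $E$. Then $\cN_K=E'(\pi)^{-1}\oc\cdot\ell$, and $\Phi_W$ is the operator of \cite{Sen80} multiplied by $\ell$. So we recover the condition of \cite{Gao22}, which is due to Min and Wang.

\begin{defn}\label{defkum}
We call $T\in\Rep_{G_K}(\oc)$ \emph{residually Kummer} if it has a basis in which
\begin{equation}\label{eqkum}
U_g\equiv\exp\Big(z\sum_{i=1}^{l}c_{y_i}(g)N_i\Big)\pmod{z\,\fm_K\oc}\qquad\text{for all }g\in G_K .
\end{equation}
Here $l\ge0$, the $y_i\in\cO_K^\times$ have $p$-independent images in $k$, and the $N_i$ are commuting nilpotent matrices over $k$. The right side makes sense because $z^j/j!\in z\oc$ for $j\geq1$. Let $\Rep^{\mathrm{nHT},\mathrm{Kum}}_{G_K}(\oc)$ be the full subcategory of residually Kummer $T$ for which $T[1/p]$ is nearly Hodge--Tate.
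\end{defn}

\begin{theorem}\label{thmmain}
(cf.\ Thms.~\ref{thmrat} and \ref{thmint}.) For every $K$ as in Notation \ref{nota}, evaluation on the Fontaine prism gives the two tensor equivalences in the diagram
\[
\begin{tikzcd}
\Vect((\ok)_\Prism,\barO)\arrow[r]\arrow[d,"\simeq"]&\Vect((\ok)_\Prism,\barO[1/p])\arrow[d,"\simeq"]\\
\Rep^{\mathrm{nHT},\mathrm{Kum}}_{G_K}(\oc)\arrow[r]&\Rep^{\mathrm{nHT}}_{G_K}(C).
\end{tikzcd}
\]
\end{theorem}

If $k$ is perfect, then $l=0$ in \eqref{eqkum}. The integral statement then takes the following form.

\begin{cor}\label{corperf}
Suppose that $k$ is perfect. Integral Hodge--Tate crystals on $\ok$ are equivalent to those $T\in\Rep_{G_K}(\oc)$ for which $T[1/p]$ is nearly Hodge--Tate and $T/(\zeta_p-1)\fm_KT$ has a $G_K$-invariant basis.
\end{cor}

\begin{remark}
We compare the theorem with earlier work.
\begin{enumerate}
\item For discretely valued $K$ with perfect residue field, the rational equivalence is Gao's theorem, which builds on \cite{MW21}. Gao--Min--Wang \cite{GMW} added a logarithmic version and a comparison of cohomology. Ansch\"utz--Heuer--Le~Bras \cite{AHLB} treated perfect complexes, using the Hodge--Tate stack of \cite{BL22a,BL22b}. Smooth formal schemes over such an $\ok$ are treated in \cite{MW22}.

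\item The closest result for non-discrete valuations is due to Qu--Yu \cite{QY25}. They assume that $K$ contains a complete algebraically closed field, over which its completed module of differentials has finite rank. They prove an equivalence for the subcategory of rational crystals that are $a$-small for some $|a|<1$. Thm.~\ref{thmmain} needs no such subfield, no finiteness and no smallness.

\item Integral correspondences for small representations on smooth formal schemes over $\oc$ appear in \cite{Fal05,MT,MW23}. Condition \eqref{eqkum} is modelled on the smallness conditions there, in particular on triviality modulo $[\zeta^\flat]-1$ in \cite{MT}. Cor.~\ref{corperf} gives a necessary and sufficient condition over $\ok$. We have not found it in the literature, even for $K=\Q_p$.

\item Sen theory for imperfect residue fields goes back to Brinon \cite{Bri03}. Faltings modules and Galois cohomology for large classes of non-discrete valued fields are studied by He \cite{He24,He25}. We prove the Sen theory that we need directly.
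\end{enumerate}
\end{remark}

\begin{remark}
\begin{enumerate}
\item The rational equivalence also holds for $p$-complete valuation rings of mixed characteristic and any rank (Rem.~\ref{remrank}). The integral equivalence is proved only in height one.
\item In Cor.~\ref{corperf}, one cannot replace $(\zeta_p-1)\fm_K$ by $\zeta_p-1$ (Rem.~\ref{remsharp}).
\item We consider only vector bundles, and we do not compare higher cohomology.
\end{enumerate}
\end{remark}

\subsection{Kummer towers and a period ring}\label{s12}

The proof in \cite{Gao22} rests on the Breuil--Kisin prism, which is not available for a general $\ok$. We descend along the Fontaine prism instead. Let $A$ be the Hodge--Tate reduction of its self-product, and let $B=A[1/p]$. This is an algebra over $C\hot_KC$, and is a choice-free variant of the ring $B_{\mathrm{en}}$ of \cite{AHLB}. The group $G_K$ acts through the first factor, and there is a multiplication map $\mu\colon B\to C$. Both halves of the main theorem depend on the following estimate.

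\begin{theorem}\label{thmintroast}
(cf.\ Thm.~\ref{thmast}.) For the valuation on $B$ of Construction \ref{consval}, every $f\in B$ satisfies
\[
v\big(f-1\otimes\mu(f)\big)\ \ge\ \inf_{g\in G_K}v(gf-f)-\tfrac1{p-1}.
\]
\end{theorem}

The estimate gives $B^{G_K}=C$. It follows that a representation comes from a crystal exactly when it has a period matrix over $B$, or over $A$ in the integral case. Formula \eqref{eqexp} yields a formal period matrix, and Def.~\ref{defnht} is the condition for it to converge. The precise constant $1/(p-1)$ then shows that \eqref{eqkum} makes this matrix integral.

To prove the estimate, we construct Kummer towers $K(x_i^{1/p^\infty})$ whose monomials are orthogonal up to an arbitrarily small error. The error at level $m$ decays like $p^{-m}$. This allows us to estimate the action of $G_K$ although the tower is not Galois. The idea of obtaining the constant $1/(p-1)$ from a Kummer tower is due to Le~Borgne \cite{LB10}, who treated $C$ over a discretely valued field with perfect residue field.

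\subsection{Structure of the paper}
In \S\ref{s2} we construct the towers and estimate the Galois action on them. In \S\ref{s3} we prove the normal form \eqref{eqexp}. In \S\ref{s4} we study the period ring and prove Thm.~\ref{thmintroast}. In \S\ref{s5} we prove the two equivalences.

\subsection{Notations and conventions}

\begin{convention}
The symbol $O(s)$ denotes a term of valuation at least $s$. The valuation of a matrix or of a function is the infimum of the valuations of its entries or values. We write $a\sim_sb$ if $a/b=1+O(s)$. For $0<s\le1$, the congruence $(u-1)^{p^m}\equiv u^{p^m}-1 \bmod p$ gives
\begin{equation}\label{eqroot}
a^{p^m}\sim_s b^{p^m}\iff a\sim_{s/p^m}b .
\end{equation}
A family $(w_\alpha)$ is \emph{$\delta$-orthogonal} over a field $F$ if $v(\sum a_\alpha w_\alpha)\le\min v(a_\alpha w_\alpha)+\delta$ for all finite sums with $a_\alpha\in F$. We use the same term for families of subspaces.

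Multi-indices have finite support, and $\one_i$ is the $i$-th unit vector. The entries of a multi-index $\bj$ lie in $\{0,\dots,p-1\}$, and those of $\bn$ lie in $\mathbb N$. We write $X^{[\bn]}=X^\bn/\bn!$. We call $K$ \emph{of countable type} if it has a countable dense subset. The rank of a representation is denoted by $d$.
\end{convention}

\begin{convention}\label{convfacts}
We use the following standard facts.
\begin{enumerate}
\item (\cite{vR78}.) For every $\delta>0$, a Banach space with a dense subspace of countable dimension has a $\delta$-orthogonal Schauder basis. A functional on a subspace of it extends with a loss of at most $\delta$. Over a discretely valued field, finite dimensional spaces have $0$-orthogonal bases, and functionals on subspaces of any Banach space extend without loss.
\item (Almost purity, \cite{GR03,Sch12}.) Let $F\subset\Kbar$ be an extension of $K$ with perfectoid completion. Then every algebraic extension of $F$ has perfectoid completion. Every finite extension of $F$ contains elements $\tau$ of trace $1$ with $v(\tau)$ arbitrarily close to $0$.
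\end{enumerate}
\end{convention}

\section{Approximate Kummer towers}\label{s2}

In this section we introduce frames, which play the role of a uniformizer together with a $p$-basis. We then study the tower obtained from their $p$-power roots.

\subsection{Frames}

\begin{defn}
Let $0\le\eps\le1/8$, and let $(x_i)_{i\in I}$ be elements of $K$ with $0\le v(x_i)<p$. The family is \emph{$\eps$-independent} if
\[
v\Big(\sum_\bj a_\bj^p\,x^\bj\Big)\le\min_\bj v(a_\bj^p\,x^\bj)+\eps
\]
for all finite sums with $a_\bj\in K$. It is an \emph{$\eps$-frame} if moreover each $b\in K^\times$ satisfies $b\sim_{1/2}\sum a_\bj^px^\bj$ for some such sum.
\end{defn}

Taking $p$-th powers shows that $\eps$-independence is equivalent to $\eps/p$-orthogonality of the monomials $x^{\bj/p}$ over $K$.

\begin{example}\label{exstandard}
Let $K$ be discretely valued. A uniformizer $\pi$ together with lifts of a $p$-basis of $k$ is $0$-independent. The monomials $x^\bj$ span $\ok/p$ over its subring of $p$-th powers, and the set of sums $\sum a_\bj^px^\bj$ is stable under multiplication by $\pi^{\pm1}$. So this family is a $0$-frame. We call it a \emph{standard frame}.
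\end{example}

The next lemma is a familiar tool for wild extensions of degree $p$; compare \cite{Tem13}.

\begin{lemma}\label{lemstep}
Let $F/K$ be finite, let $u^p\in F^\times$, and let $0\le\delta<r$. Suppose that $v(u-a)\le v(u)+\delta$ for all $a\in F$. Then this inequality holds for every $a$ of degree less than $p$ over $F$, and $1,u,\dots,u^{p-1}$ are $(p-1)\delta$-orthogonal over $F$.
\end{lemma}
\begin{proof}
Let $a$ have degree less than $p$, and suppose that $v(u-a)>v(u)+\delta$. The conjugates of $u$ are of the form $u+O(v(u)+r)$. Hence every conjugate of $a$ satisfies the same strict inequality. So does their average, which lies in $F$. This is a contradiction.

It follows that $v(u-a)\le\min(v(u),v(a))+\delta$ for such $a$. Factor a polynomial of degree less than $p$ over $F$ as $\sum b_jT^j=c\prod_l(T-a_l)$. By the Gauss lemma, $\min v(b_ju^j)=v(c)+\sum_l\min(v(u),v(a_l))$. This gives the second claim.
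\end{proof}

\begin{prop}\label{propframe}
Let $K$ be of countable type, and let $0\le\eps'<\eps\le1/8$. Every finite $\eps'$-independent family extends to a countable $\eps$-frame. If $v$ is not discrete on $K$, the added elements can be taken to be units.
\end{prop}
\begin{proof}
Let $b\in K^\times$ and $y=b^{1/p}$. We will add at most one element to the given finite family, increasing $\eps'$ by an arbitrarily small amount, so that $y\sim_{1/(2p)}a$ for some $a=\sum a_\bj x^{\bj/p}$. This implies $b\sim_{1/2}\sum a_\bj^px^\bj$. The proposition then follows by letting $b$ run through a dense sequence and making the total increase less than $\eps-\eps'$.

Put $F=K(x_i^{1/p})$ and $s=\sup_{a\in F}v(y-a)$. If $s>v(y)+1/(2p)$, nothing needs to be added. Otherwise fix a small $\delta>0$, and choose $a=\sum a_\bj x^{\bj/p}\in F$ with $v(y-a)>s-\delta$ and $v(y-a)\ge v(y)$. Put $x'=b-\sum a_\bj^px^\bj$ and $u=x'^{1/p}$. Then $(y-a)^p=x'+O(v(b)+7/8)$, and therefore
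\begin{equation}\label{equ}
u=y-a+O\big(v(y)+\tfrac7{8p}\big).
\end{equation}
Thus $y\sim_{1/(2p)}a+u$, and $\sup_{a'\in F}v(u-a')=s<v(u)+\delta$. By Lem.~\ref{lemstep}, adding $x'$ increases $\eps'$ by at most $p(p-1)\delta$. Multiplying $x'$ by a power of $p^p$ puts its valuation in $[0,p)$.

If $v$ is not discrete, choose $c\in K$ with $v(u)-\delta<v(c)<v(u)$, and add the unit $1+(u/c)^p$ instead. A $p$-th root $u'$ of it equals $1+u/c+O(1/p)$. So \eqref{equ} holds with $c(u'-1)$ in place of $u$, provided $\delta\le1/(8p)$. Then $\sup_{a'\in F}v(u'-a')<2\delta$, and we conclude in the same way.
\end{proof}

\begin{construction}\label{conscount}
Let $\mathscr S$ be the filtered set of closures $K'$ of countable subfields that are algebraically closed in $K$. Such a countable subfield is henselian, so it has the same Galois group as its completion. Hence $G_K\to G_{K'}$ is surjective. Every countable subset of $C$ lies in the completed algebraic closure of some $K'\in\mathscr S$.

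A continuous cocycle $G_K\to\GL_d(C)$ has compact image, and it is trivial on the intersection of countably many open normal subgroups. It is therefore inflated from some $K'\in\mathscr S$.
\end{construction}

\subsection{The Galois action on the tower}

Fix an $\eps$-frame $(x_i)_{i\in I}$. Put $K_m=K(x_i^{1/p^m}:i\in I)$, $K_\infty=\bigcup K_m$ and $c_i=c_{x_i}$.

\begin{lemma}\label{lemtower}
\begin{enumerate}
\item For $m\ge1$, the monomials $x^{\bj/p^m}$ are $\eps/p^m$-orthogonal over $K_{m-1}$.
\item For $m\geq 0$ and $y\in K_m^\times$, there is $b\in K^\times$ with $y^{p^m}\sim_{1/2}b$. Every $b\in K^\times$ occurs in this way.
\item The monomials $x^\alpha$ with $\alpha_i\in\Z[1/p]\cap[0,1)$ form an $\eps$-orthogonal basis of $K_\infty$ over $K$. The map $(c_i)\colon G_K\to\Z_p^I$ is surjective, and $\widehat K_\infty$ is perfectoid.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (2) is trivial for $m=0$; assume it for $m-1$. Let $y=\sum a_\bj x^{\bj/p^m}$ with $a_\bj\in K_{m-1}^\times$, and put $s=\min v(a_\bj x^{\bj/p^m})$. Choose $b_\bj\in K$ with $a_\bj^{p^{m-1}}\sim_{1/2}b_\bj$. Then $a_\bj^{p^m}\sim_1b_\bj^p$, so
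\[
y^{p^m}=\sum b_\bj^p\,x^\bj+O(p^ms+1).
\]
The sum has valuation at most $p^ms+\eps$. This proves (1) and the first half of (2). For the second half, start from $b\sim_{1/2}\sum b_\bj^px^\bj$ and choose the $a_\bj$ by induction.

The basis in (3) comes from (1), since $\sum_m\eps/p^m\le\eps$. It shows that $K_\infty=K[T_i^{1/p^\infty}]/(T_i-x_i)$. So all systems of roots are conjugate, and $(c_i)$ is surjective. Given $y=\sum a_\alpha x^\alpha\neq0$, choose $a'_\alpha\in K_1$ with $(a_\alpha')^p\sim_{1/2}a_\alpha$. Then $y\sim_{1/4}(\sum a'_\alpha x^{\alpha/p})^p$. Hence the value group of $K_\infty$ is $p$-divisible, and Frobenius is surjective on $\cO_{K_\infty}/c^p$ when $0<v(c^p)\le1/4$. By successive approximation it is surjective modulo $p$.
\end{proof}

Every $y\in K_\infty$ has a unique decomposition
\begin{equation}\label{eqlevel}
y=y_0+\sum_{m\ge1,\ \bj\ne0}y_{m,\bj},\qquad y_0\in K,\quad y_{m,\bj}\in K_{m-1}\,x^{\bj/p^m}.
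\end{equation}
By Lem.~\ref{lemtower}(1), we have $v(y_0)\ge v(y)-\eps$ and $v(y_{m,\bj})\ge v(y)-2\eps/p^m$.

Put $r_m=v(\zeta_{p^m}-1)=r/p^{m-1}$. Then $r_m-\eps/p^m\ge r_{m+1}+1/p^{m+1}$. So Lem.~\ref{lemtower}(1) and induction on $m\ge1$ give
\begin{equation}\label{equpper}
v(ga-a)\ge v(a)+r_m-\eps/p^m\qquad(a\in K_m,\ g\in G_K).
\end{equation}

Choose $\gamma_i\in G_K$ with $c_j(\gamma_i)=\delta_{ij}$. Let $\varpi\in\Q_p(\zeta_p)$ be the root of $\varpi^{p-1}=-p$ with $\varpi\sim_r\zeta_p-1$.

\begin{prop}\label{proplower}
Let $y\in K_\infty$, and let $a_i\in K$ be almost all zero. If $a_i+\varpi^{-1}(\gamma_i-1)y=O(\beta)$ for all $i$, then
\[
y=y_0+O(\beta-2\eps)\qquad\text{and}\qquad a_i=O(\beta-2\eps)\ \text{ for all }i .
\]
The same holds for $y\in K_\infty\otimes_KC$ and $a_i\in1\otimes C$. Here $C\otimes_KC$ has the tensor product valuation, and $\varpi$ and $\gamma_i$ act on the first factor.
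\end{prop}
\begin{proof}
We first approximate $(\zeta_{p^m}-1)/\varpi$ inside $K_{m-1}$. We have $(\zeta_{p^m}-1)^{p^{m-1}}\sim_{1/p}\varpi$. For odd $p$, this holds because the left side is congruent to $\zeta_p-1$ modulo $p$. For $p=2$ and $m\ge2$, it follows from $(\zeta_{2^m}-1)^{2^{m-2}}\sim_{1/2}\zeta_4-1$ and $(\zeta_4-1)^2=-2\zeta_4$. Apply Lem.~\ref{lemtower}(2) to $\varpi^{1-p^{m-1}}\in\Q_p^\times$, and use \eqref{eqroot}. We obtain $w_m\in K_{m-1}$ with
\[
\zeta_{p^m}-1\sim_{1/p^m}\varpi w_m,\qquad v(w_m)\le0 .
\]
Now \eqref{equpper} for $K_{m-1}$, together with $r_m\ge1/p^m$, gives
\begin{equation}\label{eqmainterm}
\varpi^{-1}(\gamma_i-1)y_{m,\bj}=j_i\,w_my_{m,\bj}+O\big(v(w_my_{m,\bj})+1/p^m\big).
\end{equation}

Put $M_i=a_i+\sum j_iw_my_{m,\bj}$ and $\beta'=\min_iv(M_i)$. The displayed sum is the decomposition \eqref{eqlevel} of $M_i$, and each $\bj\neq0$ has an entry prime to $p$. Hence $v(a_i)\ge\beta'-\eps$ and $v(w_my_{m,\bj})\ge\beta'-2\eps/p^m$. If $\beta'=\infty$, we are done. Otherwise all errors in \eqref{eqmainterm} have valuation greater than $\beta'$. It follows that $\beta'\ge\beta$, which proves the first assertion.

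For the second assertion, the second factors lie in a finite dimensional $K$-subspace of $C$. Apply the first assertion to the coordinates in a $\delta$-orthogonal basis of this subspace, and let $\delta\to0$.
\end{proof}

\section{Sen theory over a valued field}\label{s3}

In this section we prove the normal form \eqref{eqexp}. We first analyse the cyclotomic tower, and then apply the method of Tate and Sen, in the form used in \cite{Sen80,Fal05,BC08}.

\subsection{The cyclotomic tower and decompletion}

The following dichotomy is proved by a norm estimate, in the spirit of \cite{Hyo87}.

\begin{lemma}\label{lemcyc}
Put $F_n=K(\zeta_{p^n})$. One of the following holds for all large $n$.
\begin{enumerate}
\item[(A)] The one-element family $\zeta_{p^n}$ is $1/16$-independent in $F_n$.
\item[(G)] For all $n'\ge n$ and $\delta>0$, there is $\tau\in F_{n'}$ with $\Tr_{F_{n'}/F_n}\tau=1$ and $v(\tau)>-\delta$.
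\end{enumerate}
\end{lemma}
\begin{proof}
If the tower is finite, (G) holds. Otherwise $[F_{n+1}:F_n]=p$ for $n\ge n_0\ge2$. For these $n$, put
\[
s_n=\sup_{a\in F_n}v(\zeta_{p^{n+1}}-a)\in[0,r].
\]
Suppose that all $s_n$ equal $r$. For suitable $a\in F_n$, the element $y=(\zeta_{p^{n+1}}-a)/(\zeta_p-1)$ has valuation close to $0$, and its conjugates differ by units. Let $f$ be its minimal polynomial. Then $y^{p-1}/f'(y)$ has trace $1$ and valuation close to $0$. Products of such elements give (G).

Now suppose that $s_n<r$ for some $n$. Write $\beta\in F_{n+1}^\times$ as $c\prod_l(\zeta_{p^{n+1}}-a_l)$, where $c\in F_n$ and the $a_l$ have degree less than $p$ over $F_n$. By Lem.~\ref{lemstep}, every conjugate $\beta'$ of $\beta$ satisfies $\beta'\sim_{r-s_n}\beta$.

Let $a\in F_{n+1}$ with $s=v(\zeta_{p^{n+2}}-a)>0$. As $s\le r$, we have $\zeta_{p^{n+1}}=a^p(1+\beta)$ with $v(\beta)\ge ps$. The norm of $1+\beta$ to $F_n$ is
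\[
(1+\beta)^p+O(ps+r-s_n)=1+O(s'),\qquad s'=\min(p^2s,\ ps+r-s_n).
\]
The norm of $\zeta_{p^{n+1}}$ is $\pm\zeta_{p^n}$, and $-1$ is a $p$-th power in $F_n$. So $\zeta_{p^n}\sim_{s'}b^p$ for some $b\in F_n$. Since $\zeta_{p^n}-b^p=\prod_j(\zeta_{p^{n+1}}-\zeta_p^jb)$, we get $s'\le ps_n$. Therefore
\[
s_{n+1}\le\max\big(s_n/p,\ s_n-(r-s_n)/p\big).
\]
Hence $s_n\to0$, and Lem.~\ref{lemstep} gives (A).
\end{proof}

\begin{lemma}\label{lemdec}
Let a profinite group $\cG$ act continuously by isometries on a closed subfield $F\subset C$, and put $F_0=F^\cG$. Let $U\colon\cG\to\GL_d(F)$ be a continuous cocycle with $U=1+O(s)$, where $s\ge10$.
\begin{enumerate}
\item Suppose that for each open normal $\cG'$ there is $\tau\in F^{\cG'}$ with $\sum_{h\in\cG/\cG'}h\tau=1$ and $v(\tau)>-1$. Then $H^{-1}U_g\,g(H)=1$ for some $H=1+O(s-1)$.
\item Suppose that $\cG$ is abelian, and that $Q=F/F_0$ is the completion of a $1$-orthogonal sum of closed $\cG$-stable subspaces $Q_\alpha$. Suppose that on each $Q_\alpha$ some $\gamma_\alpha-1$ is bijective, with $v((\gamma_\alpha-1)q)\le v(q)+2$. Then $H^{-1}U_g\,g(H)\in\GL_d(F_0)$ for some $H=1+O(s-4)$.
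\item In the situation of (2), let $U,U'=1+O(10)$ take values in $\GL_d(F_0)$. If $M\in\Mat_d(F)$ satisfies $U_g\,g(M)=MU'_g$ for all $g$, then $M\in\Mat_d(F_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\cG'$ on which $U=1+O(s+2)$, and put $H=\sum h(\tau)U_h$, summed over coset representatives. Then $H=1+O(s-1)$ and $U_g\,g(H)=H+O(s+1)$. Iterating gives the claim.

(2) For a continuous $f\colon\cG\to Q$, put $b=\sum_\alpha(\gamma_\alpha-1)^{-1}f(\gamma_\alpha)_\alpha$. The sum converges because $f$ has compact image. Let $\partial$ denote the coboundary. The identity $(\gamma-1)f(g)-(g-1)f(\gamma)=\partial f(\gamma,g)-\partial f(g,\gamma)$ gives
\[
v(b)\ge v(f)-3,\qquad v(f-\partial b)\ge v(\partial f)-3 .
\]
Assume inductively that $U=1+O(s-4)$, and that the image $\bar U$ of $U$ in $\Mat_d(Q)$ is $O(s')$ with $s'\ge s$. Since $\partial(U-1)(g,h)=-(U_g-1)\,g(U_h-1)$, we have $\partial\bar U=O(s'+s-5)$. So there is a matrix $b=O(s'-4)$ over $F$ with $\bar U-\partial\bar b=O(s'+s-8)$. Moreover,
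\[
(1-b)^{-1}U_g\,(1-gb)=U_g-(g-1)b+O(s'+s-8).
\]
This cocycle satisfies the inductive hypothesis with $s'+1$ in place of $s'$. The product of the successive matrices $1-b$ converges to the required $H$.

(3) The equation gives $v(\partial\bar M)\ge v(\bar M)+10$. The hypothesis on $Q$ gives $v(\partial\bar M)\le v(\bar M)+3$. Hence $\bar M=0$.
\end{proof}

\subsection{Exponential bases}

\begin{defn}\label{defexp}
A basis of $W\in\Rep_{G_K}(C)$ is \emph{exponential} if \eqref{eqexp} holds on $G_L$ for some finite extension $L/K$, with the following data. The $x_i$ form a countable family in $L$ with $0\le v(x_i)<p$. The matrices $\Theta_i\in\Mat_d(C)$ commute and tend to $0$. Finally, one of the following holds:
\begin{enumerate}
\item[(A)] $\Theta$ and the $\Theta_i$ lie in $\Mat_d(L)$, and $[\Theta,\Theta_i]=\Theta_i$;
\item[(G)] $\Theta=0$, and $g(\Theta_i)=\chi(g)\Theta_i$ for $g\in G_L$.
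\end{enumerate}
We enlarge $L$ freely. In particular we may assume that $\chi(g)-1$ and the arguments of the exponentials are $O(2)$.
\end{defn}

\begin{theorem}\label{thmexp}
Every $W\in\Rep_{G_K}(C)$ has an exponential basis.
\end{theorem}
\begin{proof}
Step 1 (a Galois tower). By Construction \ref{conscount}, we may assume that $K$ is of countable type. After a finite extension, $U=1+O(30)$ on $G_K$. Next replace $K$ by a field $F_n$ as in Lem.~\ref{lemcyc}, with $n\ge10$. Then $\Kc=K(\mu_{p^\infty})$ is either $K$ or a $\Z_p$-extension of $K$.

In case (A), extend $x_0=\zeta_{p^n}$ to a countable $1/8$-frame indexed by $\{0\}\sqcup J$. In case (G), take any countable $1/8$-frame, indexed by $J$. Put $\widetilde K=\Kc K_\infty$. We claim that the monomials $x^\alpha$ in the $x_i$ with $i\in J$ form a $1/8$-orthogonal basis of $\widetilde K$ over $\Kc$.

In case (A), this follows from Lem.~\ref{lemtower}(3). Consider case (G). By \eqref{equpper}, the trace of a degree $p$ subextension of $K_\infty/K$ raises valuations by a fixed positive amount. So (G) implies $\Kc\cap K_\infty=K$, and the two fields are linearly disjoint. Let $y=\sum a_\alpha x^\alpha$ with $a_\alpha\in F_{n'}$ and $a_{\alpha_0}\neq0$, and let $\tau$ be as in (G). The trace of $\tau y/a_{\alpha_0}$ to $K_\infty$ has coefficient $1$ at $x^{\alpha_0}$. Lem.~\ref{lemtower}(3) then gives $v(y)\le v(a_{\alpha_0}x^{\alpha_0})+1/8+\delta$. Letting $\delta\to0$ proves the claim.

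It follows that $\Gal(\widetilde K/K)=\cG_1\rtimes\cG_2$. Here $\cG_1=\Gal(\widetilde K/\Kc)$ is isomorphic to $\Z_p^J$ via $(c_i)_{i\in J}$, and $\cG_2\simeq\Gal(\Kc/K)$ is the subgroup on which these $c_i$ vanish.

Step 2 (the group $\cG_1$). By almost purity and Lem.~\ref{lemdec}(1), we may assume that $U$ is a cocycle of $\Gal(\widetilde K/K)$ with entries in the completion of $\widetilde K$. Apply Lem.~\ref{lemdec}(2) to $\cG_1$, with $Q_\alpha=\widehat{\Kc}\,x^\alpha$ for $\alpha\ne0$. Now $U|_{\cG_1}$ is a continuous homomorphism to $\GL_d(\widehat{\Kc})$. So it equals $\exp(\sum c_i\Theta_i)$ for commuting $\Theta_i\to0$. For $g\in\cG_1$ and $h\in\cG_2$, we have
\[
U_g\,g(U_h)=U_h\,h(U_{h^{-1}gh}).
\]
Hence $U_h\in\GL_d(\widehat{\Kc})$ by Lem.~\ref{lemdec}(3). The same identity then gives
\begin{equation}\label{eqcomm}
U_h\,h(\Theta_i)=\chi(h)\,\Theta_i\,U_h .
\end{equation}

Step 3 (the group $\cG_2$). A change of basis over $\widehat{\Kc}$ only conjugates the $\Theta_i$. In case (G), Lem.~\ref{lemdec}(1) makes $U$ trivial on $\cG_2$. Then \eqref{eqcomm} is condition (G) of Def.~\ref{defexp}.

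In case (A), we have $\varpi\in K$. So Prop.~\ref{proplower} gives $v((\gamma_0-1)q)\le v(q)+2$ on the quotient space $\Kc/K$. The operator $\gamma_0-1$ is therefore bijective on each finite layer, and hence on the completion. By Lem.~\ref{lemdec}(2), we may assume that $U_h=\exp(\Theta\log\chi(h))$ on $\cG_2$, with $\Theta\in\Mat_d(K)$. Lem.~\ref{lemdec}(3) applied to \eqref{eqcomm} shows that $\Theta_i\in\Mat_d(K)$. Differentiating \eqref{eqcomm} gives $[\Theta,\Theta_i]=\Theta_i$.

In both cases $U_{gh}=U_gU_h$ for $g\in\cG_1$ and $h\in\cG_2$, which is \eqref{eqexp}.
\end{proof}

\section{The Hodge--Tate period ring}\label{s4}

In this section we describe the rings $A$ and $B$ in the coordinates given by a frame, and we prove Thm.~\ref{thmintroast}. Divided power descriptions of this kind appear for smooth and regular rings in \cite{Tia23,MW21,BL22b}, and more generally in \cite{QY25}.

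\subsection{Divided power coordinates}

\begin{construction}\label{consA}
For an extension of valuation rings whose fraction fields have characteristic $0$, the cotangent complex is concentrated in degree $0$ \cite[Thm.~6.5.8]{GR03}. Since $\Omega_{\cO_\Kbar/\ok}$ is $p$-divisible, we get $\widehat L_{\oc/\ok}=\cE_K[1]$, and $\cE_K$ is torsion-free. Hence $\ok$ is quasisyntomic, and $\ok\to\oc$ is a quasisyntomic cover.

The kernel $J$ of $\ok\otimes_{\Z_p}\ainf\to\oc$ is generated by the elements $[x^\flat]-x$. Since $\widehat L_{\ainf/\Z_p}=0$, the module $\cE_K$ is the completion of $J/J^2$. This defines the classes $e_x$, and shows that they generate $\cE_K$ topologically.

Put $S=\oc\hot_\ok\oc$. Subscripts $(1)$ and $(2)$ indicate the two factors. Elements of $C$ without a subscript are placed in the first factor. The ring $S$ is quasiregular semiperfectoid. So it has an initial prism $\Prism_S$, which is also its derived prismatic cohomology over the second copy of $\ainf$ \cite[Props.~7.2, 7.10]{BS22}. Define
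\[
A=A_K=\Prism_S/\xi_{(2)},\qquad B=B_K=A[1/p].
\]
By the Hodge--Tate comparison \cite[Constr.~7.6]{BS22}, $A$ has an increasing multiplicative filtration with $p$-adically dense union, such that
\begin{equation}\label{eqgr}
\gr_qA=S\hot_{(1),\oc}\Gamma^q(\cE_K)\cdot\xi_{(2)}^{-q}.
\end{equation}
Here $\Gamma^q$ is the $q$-th divided power. Thus $A$ is $p$-completely flat over $S$, and $A$ and $A/\Fil_q$ are torsion-free. Also $A_K/p^n=\varinjlim_{K'\in\mathscr S}A_{K'}/p^n$.

The group $G_K$ acts on $A$ through the first factor and preserves the filtration. The multiplication $S\to\oc$ induces $\mu\colon A\to\oc$. For $0\ne x\in\ok$, define the following elements of $B$:
\[
X_x=\frac{[x^\flat]_{(1)}-[x^\flat]_{(2)}}{\xi_{(2)}},\qquad Y_x=\frac{X_x}{x},\qquad\rho=\frac{\xi_{(1)}}{\xi_{(2)}},\qquad t=\frac{[\zeta^\flat]_{(1)}-1}{\xi_{(2)}}=z\rho .
\]
We have $X_x\in A$, $\rho\in A^\times$ and $\mu(X_x)=0$. The definitions give
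\begin{equation}\label{eqY}
Y_{xx'}=Y_x+Y_{x'},\qquad\rho=1+pY_p,\qquad g(Y_x)=Y_x+c_x(g)\,t,\qquad g(t)=\chi(g)\,t .
\end{equation}
\end{construction}

\begin{lemma}\label{lemX}
\begin{enumerate}
\item The element $X_x$ lies in $\Fil_1A$, has class $e_x\xi_{(2)}^{-1}$, and has divided powers in $A$.
\item The ring $D=A\hot_S\oc$ is the completed divided power algebra of $\cN_K$. In it, $X_x$ becomes $e_x\xi^{-1}$ and $\rho$ becomes $1+\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By functoriality, the first two claims reduce to $S_0=\oc\langle T_1^{1/p^\infty},T_2^{1/p^\infty}\rangle/(T_1-T_2)$. Its initial prism is the prismatic envelope obtained by adjoining $X=(T_1-T_2)/\xi$ \cite[Ex.~7.9]{BS22}. Give $T_1$ and $T_2$ degree $1$. Then $\gr_q$ is free over $S_0$ on a generator of degree $q$, so $X\in\Fil_1$. The further generators $\delta^j(X)$ have degree $p^j$, so $X$ generates $\gr_1$. Its class is therefore as stated up to a universal unit, which we absorb into the identification \eqref{eqgr}.

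Consider the same fraction $X_x$ in $\Prism_S$. For $n\ge1$, the product $\varphi^n(\xi_{(2)})\varphi^n(X_x)$ vanishes in $A$, and $\varphi^n(\xi_{(2)})$ maps to $p^{p^n}-p$. So $\varphi^n(X_x)$ vanishes in $A$. The $\delta$-map $\Prism_S\to W(A)$ thus sends $X_x$ into the kernel of Frobenius. This kernel is $\mathbb G_a^\sharp(A)$ \cite[Variant 3.4.12]{BL22a}, so $X_x$ has divided powers.

(2) The ring $D$ is torsion-free, with graded pieces $\widehat\Gamma^q(\cN_K)$. The kernel of $\mu$ on $\Fil_1D$ maps isomorphically to $\cN_K$, and it is generated modulo $p$ by the $X_x$. So all its elements have divided powers. The resulting map from the completed divided power algebra is an isomorphism on graded pieces, hence an isomorphism.
\end{proof}

In particular, the $X_x^{[j]}$ generate $A$ topologically over $S$. So the action of $G_K$ is continuous, by \eqref{eqY}. For a frame $(x_i)$, we write $X_i=X_{x_i}$ and $Y_i=Y_{x_i}$.

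\begin{lemma}\label{lemcoord}
Consider the map $\widehat\bigoplus_{|\bn|\le N}S\cdot X^{[\bn]}\to\Fil_NA$ attached to a frame.
\begin{enumerate}
\item For a standard frame, it is bijective.
\item For an $\eps$-frame of units in a non-discretely valued $K$, it is injective. Its cokernel is killed by every element of $K$ of valuation greater than $N(N+1)\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=\ok[x_i^{1/p^\infty}]=\ok[T_i^{1/p^\infty}]/(T_i-x_i)$. By Lem.~\ref{lemtower}(3), we have $c\,\cO_{K_\infty}\subset R$. Here $c=1$ in case (1), and $c\in K^\times$ is any element with $v(c)\ge\eps$ in case (2). The rule $y\mapsto c\,d(cy)$ is a derivation on $\cO_{K_\infty}$. It gives an inverse up to $c^2$ of
\[
\Omega_{R/\ok}\otimes_R\cO_\Kbar\longrightarrow\Omega_{\cO_{K_\infty}/\ok}\otimes\cO_\Kbar .
\]
The source equals $L_{R/\ok}\otimes^L\cO_\Kbar$, since $R$ is a filtered union of generically \'etale finite flat complete intersections. So its derived completion is $(\widehat\bigoplus_i\oc\,e_{x_i})[1]$. The derived completion of the target is $\cE_K[1]$, since $\widehat K_\infty$ is perfectoid.

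Thus $\widehat\bigoplus\oc\,e_{x_i}\to\cE_K$ is invertible up to $c^2$. By \eqref{eqgr}, our map is invertible up to $c^{2q}$ on $\gr_q$. The lemma follows by induction on $N$.
\end{proof}

\subsection{An Ax--Sen--Tate estimate}

\begin{construction}\label{consval}
Give $S[1/p]=C\hot_KC$ the tensor product valuation. We extend it to $B$ as follows.
\begin{itemize}
\item If $K$ is not discretely valued, put $v(f)=\sup\{v(c):c\in K,\ f\in cA\}$.
\item If $K$ is discretely valued, fix a standard frame. Write $f=\sum f_\bn Y^{[\bn]}$ with $f_\bn\in S[1/p]$, and put $v(f)=\inf v(f_\bn)$.
\end{itemize}
In both cases $v\ge0$ on $A$, and $v(f)=\infty$ only for $f=0$. Moreover $v(ff')\ge v(f)+v(f')$ and $v(\mu f)\ge v(f)$.

We have $v(Y_x)\ge0$ for all $x$, by the additivity in \eqref{eqY}. Indeed, in the discrete case $x$ is a power of $\pi$ times a unit. In the other case, $x$ is a product of elements of arbitrarily small valuation. Hence $\rho=1+O(1)$. Recall that $v(z^{[j]})\ge r$ for $j\ge1$. For a family of units, and for the standard frame, we get
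\begin{equation}\label{eqaction}
g(Y^{[\bn]})=(Y+c(g)z)^{[\bn]}+O(r+1)=Y^{[\bn]}+O(r).
\end{equation}
In particular, $G_K$ acts on $B$ by isometries.

Suppose that $K$ is discretely valued or of countable type, and fix $N$ and $0<\eps\le 1/8$. By Prop.~\ref{propframe} and Lem.~\ref{lemcoord}, there is an $\eps$-frame for which each $f\in\Fil_NB$ has a unique expansion
\begin{equation}\label{eqadapted}
f=\sum_{|\bn|\le N}f_\bn Y^{[\bn]},\qquad v(f)-\eps\le\inf_\bn v(f_\bn)\le v(f).
\end{equation}
We call it \emph{adapted to $(N,\eps)$}. In the discrete case we take the standard frame, and $\eps=0$ is allowed. In the other case the frame consists of units, and it can be chosen to contain a given finite $0$-independent family of units.
\end{construction}

\begin{theorem}\label{thmast}
Every $f\in B$ satisfies $v(f-\mu(f)_{(2)})\ge\inf_gv(gf-f)-r$.
\end{theorem}
\begin{proof}
Step 1 (reductions). Suppose that $K$ is not discretely valued. It suffices to treat $f\in A$ that is invariant modulo some nonzero $a\in\ok$, and to prove the bound $v(a)-r$. The class of $f$ comes from $A_{K'}/a$ for some non-discretely valued $K'\in\mathscr S$. There it has a finite orbit, so it becomes invariant after enlarging $K'$. We may thus assume that $K$ is discretely valued or of countable type.

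For $g\in G_{\Q_p}$, we have $g(z)=\chi(g)z/(1+p\,c_p(g)z)$ and $g(\varpi)\sim_1\chi(g)\varpi$. So the residue class of $z/\varpi$ lies in $\mathbb F_p^\times$. Write $z/\varpi=u+O(\kappa)$ with $u\in\Z_p^\times$ and $\kappa>0$.

Fix $\beta<\inf v(gf-f)-r$. By density, we may assume that $f\in\Fil_NB$ with $N\ge1$. Choose $0<\delta\le\min(\kappa,1/(2N))$ and $0<\eps<\delta/4$, and a frame adapted to $(N,\eps)$. By density again, we may assume that the expansion of $f$ is finite, with coefficients in $\Kbar\otimes_KC$. The $Y_i$ are fixed by $G_{K_\infty}$. Replace $f$ by the trace of $\tau f$ down to $K_\infty$, with $\tau$ as in Convention \ref{convfacts}(2). This changes $f$ by $O(\beta+r)$. Now all $f_\bn$ lie in $K_\infty\otimes_KC$, and $gf-f=O(\beta+r)$.

Step 2 (the non-constant terms). Put $\nu_q=\min_{|\bn|=q}v(f_\bn)$ and $\nu=\min_{q\ge1}\nu_q$. Take the coefficient of $Y^{[\bn]}$ in $(\gamma_i-1)f$. By \eqref{eqaction} and \eqref{eqadapted},
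\begin{equation}\label{eqcoef}
\varpi^{-1}(\gamma_i-1)f_\bn+\sum_{j\ge1}\varpi^{-1}z^{[j]}\,\gamma_i(f_{\bn+j\one_i})=O\big(\min(\beta-\eps,\ \nu+\tfrac12)\big).
\end{equation}
We claim that $\nu\ge\beta-\eps-N\delta$. Suppose not, and choose $q\ge1$ minimizing $\nu_q-q\delta$. Then $\nu_{q'}\ge\nu_q+\delta$ for $q'>q$, and $\nu\ge\nu_q-(N-1)\delta$. So the right side of \eqref{eqcoef} is $O(\nu_q+\delta)$.

For $|\bn|=q$, we get $\varpi^{-1}(\gamma_i-1)f_\bn=O(\nu_q+\delta)$ for all $i$. By Prop.~\ref{proplower},
\[
f_\bn=b_\bn+O(\nu_q+\delta-2\eps)\qquad\text{with } b_\bn\in1\otimes C.
\]
For $|\bn|=q-1$, we then get
\[
\varpi^{-1}(\gamma_i-1)f_\bn+u\,b_{\bn+\one_i}=O(\nu_q+\delta-2\eps)\qquad\text{for all }i.
\]
Prop.~\ref{proplower} now gives $v(b_{\bn+\one_i})\ge\nu_q+\delta-4\eps>\nu_q$. So every coefficient of degree $q$ has valuation greater than $\nu_q$. This contradiction proves the claim.

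Step 3 (the constant term). Apply Prop.~\ref{proplower} to \eqref{eqcoef} with $\bn=0$. Together with Step 2, this gives $f=b_{(2)}+O(\beta-(N+1)\delta)$ for some $b\in C$. Applying $\mu$ shows that we may take $b=\mu(f)$. Finally let $\delta\to0$, keeping $N$ fixed.
\end{proof}

\begin{cor}\label{corinv}
We have $A^{G_K}=(\oc)_{(2)}$. If $G_K$ acts on $A\hot_{(2),\oc,(1)}A$ through the left factor, then the invariants are $1\otimes A$.
\end{cor}
\begin{proof}
The first claim is immediate. Any element of the tensor product lies in $A\hot(A\cap M)$, for a closed $C$-subspace $M\subset B$ with a countable Schauder basis. This submodule injects into $A\hot A$, by flatness. Expanding in the basis shows that an invariant element lies in $1\otimes M$. Applying $\mu\otimes1$ shows that it is integral.
\end{proof}

\section{Hodge--Tate prismatic crystals}\label{s5}

In \S\ref{s51} we express crystals by period matrices. In \S\ref{s52} we decide when a period matrix exists over $B$, and in \S\ref{s53} we decide when it is integral.

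\subsection{Period matrices}\label{s51}

Let $(R,\Lambda)$ be $(\oc,A)$ or $(C,B)$. Let $T\in\Rep_{G_K}(R)$ have a basis with cocycle $U$. A \emph{period matrix} over $\Lambda$ is a matrix $P\in\GL_d(\Lambda)$ with
\[
U_g\,g(P)=P\quad(g\in G_K),\qquad\mu(P)=1 .
\]
It is unique by Cor.~\ref{corinv}. A change of basis by $H$ replaces $P$ with $H_{(1)}^{-1}PH_{(2)}$.

\begin{prop}\label{propperiod}
Evaluation on the Fontaine prism is fully faithful on integral, resp.\ rational, Hodge--Tate crystals. Its essential image consists of the representations that have a period matrix over $A$, resp.\ $B$. Every period matrix satisfies
\begin{equation}\label{eqcocycle}
P_{13}=P_{12}P_{23}\qquad\text{over }(A\hot_\oc A)[1/p],
\end{equation}
where the indices refer to the three copies of $\oc$.
\end{prop}
\begin{proof}
Since $\ok\to\oc$ is a quasisyntomic cover, the Fontaine prism covers the final object \cite[Prop.~7.11, Lem.~4.8]{BS22}. Its self-products are the initial prisms of the completed tensor powers of $\oc$. By the Hodge--Tate comparison, the first three reductions are $\oc$, $A$ and $A\hot_\oc A$. Finite projective modules satisfy $p$-completely faithfully flat descent, also after inverting $p$ \cite{Mat22}. So a crystal with a chosen basis of its value amounts to a matrix $P\in\GL_d(\Lambda)$ satisfying \eqref{eqcocycle}. Such a matrix has $\mu(P)=1$. The associated cocycle is $U_g=\mathrm{ev}_g(P)$, where $\mathrm{ev}_g$ is induced by $a\otimes b\mapsto a\,g(b)$. Pulling back \eqref{eqcocycle} along $a\otimes b\otimes c\mapsto a\,g(b)\otimes c$ shows that $P$ is a period matrix.

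Conversely, let $P$ be a period matrix. Then $P_{12}^{-1}P_{13}$ is invariant, so it comes from the right factor by Cor.~\ref{corinv}. Applying $\mu\otimes1$ identifies it with $P_{23}$. Applying $\mathrm{ev}_g$ to $P=U_g\,g(P)$ gives $\mathrm{ev}_g(P)=U_g$. So $P$ defines a crystal with the given representation.

Finally, let $M$ be the matrix of an equivariant map between representations with period matrices $P$ and $P'$. Then $P'^{-1}M_{(1)}P$ is invariant, and hence equals $M_{(2)}$. This says that $M$ is a map of crystals.
\end{proof}

\subsection{Rational crystals and Sen weights}\label{s52}

\begin{construction}\label{consloc}
Let $L/K$ be finite Galois. Put $S_L=\oc\hot_{\cO_L}\oc$, $A_{K,L}=A_K\hot_SS_L$ and $B_{K,L}=A_{K,L}[1/p]$. We record three facts.
\begin{enumerate}
\item The diagonal idempotent of $L\otimes_KL$ identifies $B_{K,L}$ with a factor of $B_K$. Its conjugates give $B_K=\prod_{g\in G_K/G_L}g(B_{K,L})$.

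\item We have $D/p^n=\varinjlim_LA_{K,L}/p^n$. For a matrix $Z$ over $B_{K,L}$ or $D[1/p]$, let $v_{\mathrm{sp}}(Z)$ be the supremum of the $a/q$ such that $p^{-a}Z^q$ is integral, where $a\in\Z$ and $q\ge1$. If the image of $Z$ over $D[1/p]$ has $v_{\mathrm{sp}}>s$, then $v_{\mathrm{sp}}(Z)>s$ after enlarging $L$.

\item The module $\Omega_{\cO_L/\ok}$ is killed by a power of $p$, because $p^a\cO_L\subset\ok[y]$ for an integral primitive element $y$ and some $a$. By transitivity, $\cN_K\to\cN_L$ is injective with cokernel killed by a power of $p$. Hence $\Fil_1B_{K,L}=\Fil_1B_L$. In particular, the $Y_x$ with $x\in L$ and $0\le v(x)<p$ form a bounded subset of $B_{K,L}$. Moreover $e_x=p\,x^{(p-1)/p}e_{x^{1/p}}$ over $K(x^{1/p})$, so $\cN_K[1/p]=\bigcup_L\cN_L$.
\end{enumerate}
The ring $D[1/p]$ embeds in $\widehat D=\prod_q\widehat\Gamma^q(\cN_K)[1/p]$. By (3), $\widehat D$ does not change under finite extensions of $K$.
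\end{construction}

Fix an exponential basis of $W$. Define $\Phi$ by \eqref{eqsen}, and put
\begin{equation}\label{eqPbar}
\overline P=\exp\Big(-\frac{\sum_i\Theta_i\,\omega_{x_i}}{1+\ell}\Big)\,(1+\ell)^{-\Theta}\ \in\GL_d(\widehat D).
\end{equation}
Its linear term is $-\Phi$. By Lie's theorem, $\Theta$ and the $\Theta_i$ can be made simultaneously triangular over $C$. In type (A), the $\Theta_i$ are then strictly triangular.

In type (G), suppose that some $\Theta_i$ has a nonzero entry $y$. Then $y/t\in B_L^{G_L}=C_{(2)}$. So $\rho\in S_L[1/p]$, which means that $\ell=0$. If all $\Theta_i$ vanish, we regard the basis as being of type (A). The diagonal entries of $\Phi$ and $\overline P$ are therefore
\begin{equation}\label{eqdiag}
s\ell\ \text{ and }\ (1+\ell)^{-s}\quad\text{in type (A)},\qquad\quad\lambda\ \text{ and }\ \exp(-\lambda)\quad\text{in type (G)},
\end{equation}
where $s$ is an eigenvalue of $\Theta$ and $\lambda\in\cN_K[1/p]$.

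\begin{prop}\label{propconv}
If the diagonal entries of $\Phi$ lie in $\Z\ell+\fm_C\cN_K$, then $W$ has a period matrix over $B_K$. Its image over $\widehat D$ is $\overline P$.
\end{prop}
\begin{proof}
Every $\lambda\in\cN_K$ satisfies $\lambda^q\in q!\,D$, so $v_{\mathrm{sp}}(\lambda)\ge r$. The inequality is strict for $\lambda\in\fm_C\cN_K$. For a triangular matrix, $v_{\mathrm{sp}}$ is the minimum over the diagonal entries. The series $\exp(Z)$ converges when $v_{\mathrm{sp}}(Z)>r$. We work over $B_{K,L}$ and enlarge $L$ as needed, using Construction \ref{consloc}(2).

Put $Z=\sum_i\Theta_iY_{x_i}/t$. In type (A), it is nilpotent. In type (G), its image over $D[1/p]$ is $\Phi$, and $v_{\mathrm{sp}}(\Phi)>r$. So $\exp(-Z)$ converges.

Put $\widetilde\chi=t/z_{(2)}$. It satisfies $g(\widetilde\chi)=\chi(g)\widetilde\chi$, and it maps to $1+\ell$. So $\log\widetilde\chi$ converges. In type (A), write $\Theta=\Theta'+\Theta''$ with commuting matrices over $L$. By hypothesis, we can take $\Theta'$ diagonalizable with integer eigenvalues, and $s\ell\in\fm_C\cN_K$ for every eigenvalue $s$ of $\Theta''$. We have
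\[
s\log(1+\ell)=s\ell\sum_{j\ge0}\frac{(-\ell)^j}{j+1},\qquad jr\ge v(j+1).
\]
Hence $v_{\mathrm{sp}}(s\log(1+\ell))>r$. So $\widetilde\chi^{-\Theta}:=\widetilde\chi^{-\Theta'}\exp(-\Theta''\log\widetilde\chi)$ is defined, and $g\in G_L$ multiplies it by $\chi(g)^{-\Theta}$. In type (G), this factor is $1$.

Let $P_L=\exp(-Z)\,\widetilde\chi^{-\Theta}\in\GL_d(B_{K,L})$. In both types, \eqref{eqY} gives
\[
\chi(g)^{\Theta}\,g(Z)\,\chi(g)^{-\Theta}=Z+\sum_ic_{x_i}(g)\Theta_i\qquad(g\in G_L).
\]
Therefore $U_g\,g(P_L)=P_L$ on $G_L$. By Construction \ref{consloc}(1), the matrix $\sum_{g\in G_K/G_L}U_g\,g(P_L)$ is a period matrix over $B_K$. Only the term $g=1$ survives over $D[1/p]$, and its image is $\overline P$.
\end{proof}

\begin{cor}\label{corsen}
The element $\overline P\in\End_C(W)\otimes\widehat D$, and hence $\Phi_W$, is independent of the exponential basis and its data. If $W$ has a period matrix over $B_K$, then its image over $\widehat D$ is $\overline P$.
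\end{cor}
\begin{proof}
Both claims can be checked after a finite extension of $K$. By Construction \ref{consloc}(3), we may then assume that Prop.~\ref{propconv} applies to the bases under consideration. The claims follow from the uniqueness of period matrices.
\end{proof}

\begin{theorem}\label{thmrat}
Evaluation on the Fontaine prism gives $\Vect((\ok)_\Prism,\barO[1/p])\simeq\Rep^{\mathrm{nHT}}_{G_K}(C)$.
\end{theorem}
\begin{proof}
By Props.~\ref{propperiod} and \ref{propconv}, it remains to show that $W$ is nearly Hodge--Tate if it has a period matrix. In that case $\overline P$ is defined over $D[1/p]$, by Cor.~\ref{corsen}. So the homogeneous components of its diagonal entries tend to $0$.

Give $\widehat\Gamma^q(\cN_K)[1/p]$ the valuation $\sup\{v(c):c\in C,\ f\in c\,\widehat\Gamma^q(\cN_K)\}$. Then $v(\lambda^{[q]})=q\,v(\lambda)$. This is clear for a finite free module, and $\cN_K$ is a filtered union of such modules.

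Now use \eqref{eqdiag}. In type (G), we get $q\,v(\lambda)\to\infty$, so $\lambda\in\fm_C\cN_K$. In type (A), the component of degree $q$ is $\pm s(s+1)\cdots(s+q-1)\ell^{[q]}$. Its valuation is $\sum_{0\le j<q}v((s+j)\ell)$. So $(s+j)\ell\in\fm_C\cN_K$ for some integer $j$.
\end{proof}

\begin{remark}\label{remrank}
Let $V$ be a $p$-complete valuation ring of mixed characteristic and any rank. Then $K=V[1/p]$ is as in Notation \ref{nota}, and $\ok$ is a localization of $V$ with $p\ok\subset V$. Let $V'$ be the completion of a valuation ring of $\Kbar$ lying over $V$. As in Construction \ref{consA}, $V\to V'$ is a quasisyntomic cover by a perfectoid ring, and $V'\otimes_V\ok=\oc$. By the Hodge--Tate comparison, the rings that govern descent for $\ok$ are obtained from those for $V$ by applying $\hot_V\,\ok$. They agree after inverting $p$. So $V$ and $\ok$ have the same rational Hodge--Tate crystals.
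\end{remark}

\subsection{Integral crystals}\label{s53}

\begin{construction}\label{consmodel}
Let $y_i$ and $N_i$ be as in Def.~\ref{defkum}. The $y_i$ are $0$-independent. If $K$ is discretely valued, we include them in the standard frame. Choose lifts $M_\bn\in\Mat_d(\ok)$ of $\prod N_i^{n_i}$, almost all zero, with $M_0=1$. Put
\[
E_g=\sum_\bn\big(z\,c_y(g)\big)^{[\bn]}M_\bn,\qquad P'=\sum_\bn(-Y_y)^{[\bn]}M_\bn .
\]
Then $E_g$ represents the right side of \eqref{eqkum}. The matrix $P'$ is an exponential modulo $\fm_K$, so $P'\in\GL_d(A)$. Also $\mu(P')=1$.

Consider the divided power polynomial
\[
\Big(\sum w^{[\bn]}M_\bn\Big)\Big(\sum(-Y-w)^{[\bn]}M_\bn\Big)-\sum(-Y)^{[\bn]}M_\bn
\]
in variables $Y$ and $w$. It vanishes modulo $\fm_K$, and it vanishes at $w=0$. Substitute $w=z\,c_y(g)$ and use \eqref{eqaction}. We obtain
\begin{equation}\label{eqmodel}
E_g\,g(P')=P'+O(r+\eta).
\end{equation}
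Here $\eta=v(\pi)$ if $K$ is discretely valued. Otherwise $\eta\in(0,1]$ is a sufficiently small constant, which we may decrease.
\end{construction}

\begin{theorem}\label{thmint}
Evaluation on the Fontaine prism gives $\Vect((\ok)_\Prism,\barO)\simeq\Rep^{\mathrm{nHT},\mathrm{Kum}}_{G_K}(\oc)$.
\end{theorem}
\begin{proof}
Let $T[1/p]$ be nearly Hodge--Tate, and let $P\in\GL_d(B)$ be the period matrix in a basis of $T$. By Prop.~\ref{propperiod} and Thm.~\ref{thmrat}, we must show that $P\in\GL_d(A)$ if and only if $T$ is residually Kummer. We will use the identity
\begin{equation}\label{eqcoprod}
(X_x)_{13}=(X_x)_{12}\,\rho_{23}+(X_x)_{23},
\end{equation}
which follows from the definition of $X_x$.

Step 1 (sufficiency). Suppose that \eqref{eqkum} holds. By compactness, we may assume that $U_g=E_g+O(r+\eta)$ for all $g$. Put $F=P'^{-1}P$. By \eqref{eqmodel},
\[
g(F)=\big(U_g\,g(P')\big)^{-1}P'\,F=\big(1+O(r+\eta)\big)F .
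\]
Since $\mu(F)=1$, Thm.~\ref{thmast} gives $v(F-1)\ge v(F)+\eta$. This forces $v(F)=0$, so
\begin{equation}\label{eqclose}
F=1+O(\eta),\qquad P=P'+O(\eta).
\end{equation}
If $K$ is not discretely valued, then $F\in1+\fm_K\Mat_d(A)$. Hence $P\in\GL_d(A)$.

Step 2 (sufficiency, discrete case). Write $P=\sum P_\bn X^{[\bn]}$ in the standard frame. Recall that $X_\pi=\pi Y_\pi$, and that $P'$ does not involve $Y_\pi$. So \eqref{eqclose} gives $P_0=1+O(v(\pi))$ and $v(P_{\one_i})\ge0$ for all $i$.

Modulo $p^2S$, each entry of $P_0-1$ is a finite sum $\sum a_j\otimes b_j$, where the $a_j$ are $0$-orthogonal over $K$ and $0\le v(a_j)<v(\pi)$. Then $v(b_j)>0$ for all $j$. Hence $P_0\in\GL_d(S)$.

The image of $P$ over $D[1/p]$ is $\overline P=\sum\mu(P_\bn)X^{[\bn]}$. Project \eqref{eqcocycle} to $(D\hot D)[1/p]$, and take the coefficient of $X_i$ in the left factor. By \eqref{eqcoprod},
\[
(1+\ell)\,\frac{\partial\overline P}{\partial X_i}=\mu(P_{\one_i})\,\overline P .
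\]
Induction on $|\bn|$ shows that all $\mu(P_\bn)$ are integral.

Next apply to \eqref{eqcocycle} the map that sets $X=0$ in the left factor and projects the right factor to $D$. By \eqref{eqcoprod}, we get $P_\bn=P_0\,\mu(P_\bn)_{(2)}$. So $P\in\Mat_d(A)$. By \eqref{eqcocycle}, the inverse of $P$ is obtained by exchanging the two copies of $\oc$. Hence $P\in\GL_d(A)$.

Step 3 (necessity: reduction modulo $\fm_K$). Suppose that $P\in\GL_d(A)$. Choose lifts $(y_i)$ of a $p$-basis of $k$, and put $\overline S=S/\fm_KS$. In the discrete case, let $\mathfrak a\subset A$ be the ideal generated by $\pi$ and the $X_\pi^{[j]}$ with $j\ge1$. Otherwise let $\mathfrak a=\fm_KA$. We claim that
\[
A/\mathfrak a=\bigoplus_\bn\overline S\cdot Y_y^{[\bn]},\qquad\rho\equiv1\bmod\mathfrak a .
\]
In the discrete case, the first assertion is Lem.~\ref{lemcoord}(1). For the second, write $p=\pi^eu$ with $u$ a unit; then $\rho-1=e(p/\pi)X_\pi+pY_u$. In the other case, the second assertion follows from $\rho=1+O(1)$. Also $\oc\otimes_\ok k=\overline k$, so $\cE_K\otimes\overline k=H_1(L_{\overline k/k})$. This space has basis $(e_{y_i})$, since $k[T_i^{1/p^\infty}]/(T_i-y_i)$ is the perfect closure of $k$. The first assertion now follows from \eqref{eqgr}.

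Let $\widetilde P(Y)$ be the reduction of $P$ modulo $\mathfrak a$. By \eqref{eqcocycle} and \eqref{eqcoprod},
\[
\widetilde P_{13}(Y+Y')=\widetilde P_{12}(Y)\,\widetilde P_{23}(Y').
\]
So $\widetilde P(0)$ is a descent datum for $k\to\oc/\fm_K\oc$. After changing the basis of $T$, we have $\widetilde P(0)=1$. Setting $Y'=0$, and then $Y=0$, shows that each coefficient of $\widetilde P$ lies in both tensor factors. So the coefficients lie in $k$.

The identity now says that $\widetilde P=\exp(-\sum Y_{y_i}N_i)$ for commuting $N_i\in\Mat_d(k)$. Since $\widetilde P$ is a finite sum, the $N_i$ are nilpotent and almost all zero. With $P'$ as in Construction \ref{consmodel}, we obtain $P=P'+Q$ with $Q=O(\eta)$.

Step 4 (necessity: improving the basis). From now on we use only this decomposition and the congruence $U_g\,g(P)\equiv P\bmod p^3A$. So we may assume that $P'$ and $Q$ have entries in some $\Fil_NA$. In the non-discrete case, after decreasing $\eta$, the cocycle and these data descend to some $K'\in\mathscr S$. We may then assume that $K$ is of countable type.

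Take $\eps=0$ in the discrete case, and $0<\eps<\eta/8$ otherwise. Choose a frame adapted to $(N,\eps)$ that contains the finitely many $y_i$ with $N_i\neq0$. By Convention \ref{convfacts}(1), there is a $K$-linear map $\psi\colon C\to K$ with $\psi(1)=1$ and $v(\psi a)\ge v(a)-\eps$. Define
\[
\sigma\colon\Fil_NB\to C,\qquad\sum f_\bn Y^{[\bn]}\mapsto(1\otimes\psi)(f_0).
\]
This map is linear for the first copy of $C$, and $\sigma(P')=1$. By \eqref{eqaction} and \eqref{eqadapted},
\[
v(\sigma f)\ge v(f)-2\eps,\qquad\sigma(gf)=g(\sigma f)+O(v(f)+r-3\eps).
\]
Put $H=\sigma(P)=1+\sigma(Q)$. Then $H=1+O(\eta-2\eps)$, so $H\in\GL_d(\oc)$. Using \eqref{eqmodel}, we find that modulo $O(r+\eta-3\eps)$,
\[
U_g^{-1}H\equiv\sigma(gP')+\sigma(gQ)\equiv E_g^{-1}+g(H)-1\equiv g(H)\,E_g^{-1}.
\]
Hence $H^{-1}U_g\,g(H)=E_g+O(r+\eta-3\eps)$. In both cases the error lies in $z\fm_K\oc$. So $T$ is residually Kummer.
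\end{proof}

\begin{remark}\label{remsharp}
Let $K$ be discretely valued, and let $T=\pi^{1/p}\oc\subset C$. Then $T[1/p]$ is the trivial representation, and $T$ is trivial modulo $\zeta_p-1$. Its period matrix is $\pi^{-1/p}\otimes\pi^{1/p}\in S[1/p]$. If this were a unit of $A$, it would be a unit of $S$, and hence a descent datum for $\ok\to\oc$. Then $T$ would have a generator in $C^{G_K}=K$, which is impossible. So $T$ does not come from a crystal.
\end{remark}

\end{document}
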